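\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thma}{Theorem}
\renewcommand*{\thethma}{\Alph{thma}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZB}{\mathcal{Z}(\mathcal{B})}
\newcommand{\I}{\mathbb{I}}
\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\ep}{\varepsilon}

\title{The Non-Degenerate 2-Fold Monoidal Categories are the Drinfeld Centres of Braided Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the 2-fold monoidal structures on a braided finite tensor category that are compatible with its braiding, over an algebraically closed field of any characteristic. The Drinfeld centre of every braided finite tensor category $\cB$ carries such a structure, and every such structure on a non-degenerate category arises in this way from a unique $\cB$.

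The second tensor product on the centre admits a braiding exactly when $\cB$ is symmetric. The structure is bilax exactly when the morphism between the two units splits, which in characteristic zero means that $\cB$ is a fusion category.
\end{abstract}

\tableofcontents

\section{Introduction}

Two unital operations on a set that obey the interchange law must coincide. This Eckmann--Hilton collapse need not occur if the second operation is only partially defined. A group with a compatible partial composition is a category internal to groups, and Brown and Spencer \cite{BS} identified these with crossed modules. In Loday's formulation \cite{Lod}, the data are a group, a subgroup $N$, and two normal complements of $N$ that commute with each other. The commutation expresses the Peiffer identity.

A 2-fold monoidal, or duoidal, category \cite{BFSV,AM} avoids the collapse in another way: its interchange morphism need not be invertible, and its two units may differ. We prove an analogue of the Brown--Spencer theorem for such categories, when the first monoidal structure is that of a braided finite tensor category.

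The motivating example is due to Wasserman. For a symmetric fusion category in characteristic zero, he constructed a second, symmetric, tensor product on the Drinfeld centre \cite{W1}. He then showed that the two products form a vertically symmetric braided bilax 2-fold tensor category \cite{W2}. Tham \cite{Tham} extended the second product to centres of ribbon fusion categories, and claimed in \cite[Remark 2.14]{Tham} that the bilax structure extends too. Without semisimplicity, Ben-Zvi, Brochier and Jordan \cite{BZBJ} describe the corresponding stacking product as a relative tensor product over the canonical coend. Sciandra and Simons \cite{SS} show that bimodules and bicomodules over a bimonoid in a braided category form duoidal categories.

These works make the existence of a 2-fold structure on the centre of a braided category plausible. Our goal is to prove it for all braided finite tensor categories and to show that there are no other non-degenerate examples. By a \emph{2-fold structure} on a braided finite tensor category we mean a horizontally braided oplax 2-fold monoidal structure whose second product $*$ is linear and left exact in each variable (Definition \ref{df:twofold}). Exactness is automatic for fusion categories. The ground field is algebraically closed, of any characteristic.

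\begin{thma}\label{thA}
The Drinfeld centre $\ZB$ of a braided finite tensor category $\cB$ has a canonical 2-fold structure. Conversely, every non-degenerate braided finite tensor category with a 2-fold structure is equivalent to $(\ZB,\ot,*)$ for some $\cB$, unique up to braided equivalence. The product $*$ admits a braiding if and only if $\cB$ is symmetric, and then the structure is vertically symmetric.
\end{thma}

In particular, Wasserman's examples are the only non-degenerate fusion categories in characteristic zero with a vertically symmetric 2-fold structure. We deduce Theorem \ref{thA} from a classification that does not assume non-degeneracy. A \emph{Peiffer triple} consists of a commutative algebra and two tensor subcategories complementary to it, which centralise each other and satisfy one further equation (Definition \ref{df:triple}). For the representation category of a finite group in characteristic zero these are Loday's data (Example \ref{ex:loday}).

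\begin{thma}\label{thB}
For any braided finite tensor category $\cZ$, isomorphism classes of 2-fold structures on $\cZ$ are in bijection with isomorphism classes of Peiffer triples in $\cZ$.
\end{thma}

Finally, we determine when the bilax part of Wasserman's theorem survives. Write $\I$ and $J$ for the units of $\ot$ and $*$.

\begin{thma}\label{thC}
For a braided finite tensor category $\cB$, the following are equivalent:
\begin{enumerate}[(i)]
\item $(\ZB,\ot,*)$ is bilax;
\item the compatibility morphism $v_0\colon\I\to J$ has a retraction in $\ZB$;
\item $*$ is exact in each variable;
\item $(\ZB,*)$ is rigid;
\item $(\ZB,\ot,*)$ is horizontally braided strongly inclusive bilax.
\end{enumerate}
If these hold and $\cB$ is symmetric, the bilax structure is vertically symmetric. In characteristic zero, they hold if and only if $\cB$ is a fusion category.
\end{thma}

In positive characteristic, (ii) holds for $\Rep(G)$ for every finite group $G$, whether or not this category is semisimple. We do not list all $\cB$ satisfying (ii) in that case.

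One clause of \cite{W2} needs a correction. The definition of inclusivity there also requires a composite $v_1\circ u_2\colon J\to J\ot J\to J$ to be the identity. We show that this composite is multiplication by the global dimension, and that already for $\Rep(\mathbb Z/2)$ no choice of compatibility morphisms satisfies all the stated equations. We omit this equation from the definition. With this change, the theorem of \cite{W2} is the symmetric fusion case of Theorems \ref{thA} and \ref{thC}, and Tham's claim is the ribbon fusion case of Theorem \ref{thC}.

The classification rests on a version of the fundamental theorem of Hopf modules, followed by the Eckmann--Hilton argument of Joyal and Street \cite{JS} in the category of $J$-modules. Its last step follows the recognition of centres by Lagrangian algebras in \cite{DMNO}. Subcategories of a centre complementary to a Lagrangian algebra were used by Nikshych \cite{Nik} to classify braidings.

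Section \ref{sec:prelim} fixes notation and defines 2-fold structures and Peiffer triples. Section \ref{sec:construct} builds the 2-fold structure of a triple and applies this to centres. Section \ref{sec:classify} proves Theorems \ref{thA} and \ref{thB}, and Section \ref{sec:bilax} proves Theorem \ref{thC}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We follow \cite{EGNO} for finite tensor categories over an algebraically closed field $k$. The unit $\I$ is simple, and we suppress the associators and unitors of $\ot$. Tensor functors are linear, exact and strong monoidal, hence faithful. Tensor subcategories are full and closed under sums, subquotients, tensor products and duals.

Throughout, $\cZ$ is a braided finite tensor category with braiding $\beta$. The centraliser of $\cD\subset\cZ$ is $\cD'$, and $\cZ$ is \emph{non-degenerate} if $\cZ'$ consists of sums of copies of $\I$.

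An object $X$ of $\ZB$ has a half-braiding $\sigma^X_A\colon A\ot X\to X\ot A$, and $\beta_{Y,X}=\sigma^X_Y$. If $\cB$ has a braiding $c$, we put $V_+=(V,c_{-,V})$ and $V_-=(V,c_{V,-}^{-1})$ for $V\in\cB$. These objects form tensor subcategories $\cB_\pm\subset\ZB$.

We use the following known facts.
\begin{enumerate}[(F1)]
\item A lax module functor between module categories over a rigid monoidal category is strong \cite[Lemma 2.10]{DSPS}.
\item In a finite tensor category, projective and injective objects coincide. A surjective tensor functor between such categories preserves projectives, and it is an equivalence if its right adjoint sends $\I$ to $\I$ \cite[6.1.3, 6.1.16, 6.2.4, 6.3.4]{EGNO}.
\item Drinfeld centres are non-degenerate, and $\cD''=\cD$ for every tensor subcategory $\cD$ of a non-degenerate category. See \cite[8.6.3]{EGNO} and \cite[Theorem 1.1 and \S4]{Shi}.
\item Let $R$ be right adjoint to the forgetful functor $U\colon\ZB\to\cB$. Then $J=R(\I)$ is a commutative algebra, and $R$ induces a monoidal equivalence $\cB\simeq\ZB_J$ identifying $U$ with the free module functor \cite[Proposition 6.1]{BN}. Moreover $UR(V)=\int_A{}^\vee\! A\ot V\ot A$, and the components of the unit $X\to RUX$ are the mates of the $\sigma^X_A$ \cite{DS}.
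\end{enumerate}

\subsection{2-Fold Monoidal Categories}

\begin{df}\label{df:twofold}
A \emph{2-fold structure} on $\cZ$ is a second monoidal structure $(*,J)$, with unitors $\lambda,\rho$ and with $*$ linear and left exact in each variable, together with a natural transformation
$$\zeta_{X,Y,X',Y'}\colon (X*Y)\ot(X'*Y')\to(X\ot X')*(Y\ot Y')$$
and morphisms $v_0\colon\I\to J$, $v_1\colon J\ot J\to J$ and $v_2\colon\I\to\I*\I$, such that:
\begin{enumerate}[(a)]
\item $(*,\zeta,v_2)$ is a lax monoidal functor $\cZ\times\cZ\to\cZ$, and $(J,v_1,v_0)$ is an algebra;
\item the associator and unitors of $*$ are monoidal natural transformations;
\item $J$ is commutative, and $\zeta\circ\beta_{X*Y,X'*Y'}=(\beta_{X,X'}*\beta_{Y,Y'})\circ\zeta$.
\end{enumerate}
\end{df}

Conditions (a) and (b) are the axioms of a duoidal category \cite[\S6.1]{AM}, and (c) is what \cite{W2} calls horizontally braided. An \emph{isomorphism} of 2-fold structures is an isomorphism of the second monoidal structures that respects $\zeta$ and the $v_i$. An \emph{equivalence} is a braided tensor equivalence together with such an isomorphism. Reversing the order of the factors in $*$ gives another 2-fold structure.

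The structure is \emph{bilax} if there are also morphisms $\eta$, $u_0\colon J\to\I$, $u_1\colon\I*\I\to\I$ and $u_2\colon J\to J\ot J$ satisfying (a) and (b) in the opposite category. It is \emph{horizontally braided bilax} if they satisfy (c) there as well. It is \emph{strongly inclusive} if $\eta\zeta=\id$, $u_0v_0=\id$ and $u_1=v_2^{-1}$. It is \emph{vertically symmetric} if $*$ has a symmetry that commutes with $\zeta$ and $v_2$, and in the bilax case with $\eta$ and $u_1$.

Define monoidal natural transformations
$$i^+_X=\rho_X(\id*v_0)\colon X*\I\to X,\qquad i^-_X=\lambda_X(v_0*\id)\colon\I*X\to X.$$
Condition (b) includes the equations
\begin{equation}\label{eq:counit}
i^+_\I v_2=\id=i^-_\I v_2.
\end{equation}

We also use the categorical Eckmann--Hilton argument, see \cite[\S5]{JS} and \cite[\S6.3]{AM}.
\begin{enumerate}[(F1)]
\setcounter{enumi}{4}
\item A braided category is duoidal with $*=\ot$ and $\zeta=\id\ot c\ot\id$. Conversely, suppose that a duoidal category has a common unit and invertible compatibility morphisms. Then $\zeta_{M,\I,\I,N}\colon M\ot N\to M*N$ identifies the two monoidal structures, and identifies $\zeta$ with $\id\ot c\ot\id$ for a braiding $c$.
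\end{enumerate}

\subsection{Peiffer Triples}\label{sec:triples}

Let $(J,v_1,v_0)$ be a commutative algebra in $\cZ$, and let $\cB=\cZ_J$ be its category of right modules. We make each module $M$ a bimodule using $\beta_{J,M}$. Then $\cB$ is monoidal under $\ot_J$; we write $\ot$ and $\I$ for its product and unit too. Let $U=-\ot J\colon\cZ\to\cB$ be the free module functor and $R$ the forgetful functor, so that $J=R(\I)$. The counit $\ep\colon UJ\to\I$ satisfies
\begin{equation}\label{eq:eps}
\ep\circ U(v_0)=\id,\qquad \ep\circ U(v_1)=\ep\ot\ep.
\end{equation}
The morphisms $\beta_{M,X}$ define a half-braiding $\sigma^X$ on $UX$, with $\sigma^X_{UW}=U(\beta_{W,X})$. Thus $U$ lifts to a braided functor $S\colon\cZ\to\ZB$. By adjunction and duality, composition with $\ep\ot\id$ and with $\id\ot\ep$ gives bijections
\begin{equation}\label{eq:adj}
\Hom_\cZ(T,J\ot W)\cong\Hom_\cB(UT,UW)\cong\Hom_\cZ(T,W\ot J).
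\end{equation}

Suppose that $\cB_+,\cB_-\subset\cZ$ are tensor subcategories, and that $U$ restricts to an equivalence from each of them to $\cB$. Then $\cB$ is a finite tensor category and $U$ is a tensor functor. Let $V\mapsto V_\pm$ be monoidal quasi-inverses. We identify $U(V_\pm)$ with $V$, and put $X_\pm=(UX)_\pm$ for $X\in\cZ$. By \eqref{eq:adj}, $R(V)\cong J\ot V_-\cong V_+\ot J$. Let
$$\Delta_-\colon J\to J\ot J_-,\qquad\Delta_+\colon J\to J_+\ot J$$
be the morphisms with $(\ep\ot\id)U\Delta_-=\id$ and $(\id\ot\ep)U\Delta_+=\id$.

\begin{df}\label{df:triple}
A commutative algebra $J$ and tensor subcategories $\cB_\pm\subset\cZ$ form a \emph{Peiffer triple} if
\begin{enumerate}[(P1)]
\item $U$ restricts to equivalences $\cB_\pm\to\cZ_J$;
\item $\cB_+$ and $\cB_-$ centralise each other;
\item $U\Delta_+=U\Delta_-$ as morphisms $UJ\to UJ\ot UJ$.
\end{enumerate}
Two triples are \emph{isomorphic} if they have isomorphic algebras and the same subcategories.
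\end{df}

Given (P1) and (P2), transport the braiding of $\cB_+$ to a braiding $c$ on $\cB$. Evaluating $\sigma^{V_\pm}$ on $A=U(A_+)$ gives
\begin{equation}\label{eq:pm}
\sigma^{V_+}_A=c_{A,V},\qquad\sigma^{V_-}_A=c_{V,A}^{-1},
\end{equation}
so the notation $V_\pm$ agrees with that for centres.

We will usually omit $U$. A morphism $UX\to UY$ \emph{lifts} to $X\to Y$ if it is the image of a morphism in $\cZ$, which is then unique. If $i$ is a monomorphism in $\cZ$ and $i\circ f$ lifts, then $f$ lifts, since the lift of $i\circ f$ is killed by the cokernel of $i$. The unit $X\to RUX$ is a monomorphism, so \emph{every object of $\cZ$ is the kernel of a morphism $R(V)\to R(V')$.}

\begin{ex}\label{ex:loday}
Let $\cZ=\Rep(\Gamma)$ for a finite group $\Gamma$, in characteristic zero. Under (P1), $\cZ_J$ is semisimple with simple unit. So $J$ is the algebra of functions on some $\Gamma/N$, and $U$ is restriction to $N$. Condition (P1) then says that $\cB_\pm=\Rep(\Gamma/K_\pm)$ for normal complements $K_\pm$ of $N$, and (P2) is automatic.

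Let $o\in\Gamma/N$ be the base point, and let $g\in K_-$ and $h\in K_+$. Then $\Delta_-$ is dual to $(go,ho)\mapsto gho$, and $\Delta_+$ is dual to $(go,ho)\mapsto hgo$. Since $[K_+,K_-]\subset K_+$ meets $N$ trivially, (P3) says that $K_+$ and $K_-$ commute. In particular (P3) does not follow from (P1) and (P2) in general.
\end{ex}

\section{The 2-Fold Structure of a Peiffer Triple}\label{sec:construct}

In this section we prove the following.

\begin{thm}\label{th:construct}
A Peiffer triple $(J,\cB_+,\cB_-)$ determines a 2-fold structure with unit algebra $J$, such that $\cB_\pm$ consists of the objects on which $i^\pm$ is invertible. For a braided finite tensor category $\cB$, the triple $(R(\I),\cB_+,\cB_-)$ in $\ZB$ is a Peiffer triple.
\end{thm}

We first construct the product, then the compatibility morphisms, and treat centres last.

\subsection{The Second Tensor Product}

Let $T,X_1,\dots,X_n\in\cZ$. Call a morphism $T\to X_1\ot\dots\ot X_n$ in $\cB$ \emph{balanced} if, for every $r$, it lifts to
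$$T\to (X_1)_+\ot\dots\ot(X_{r-1})_+\ot X_r\ot(X_{r+1})_-\ot\dots\ot(X_n)_-.$$
The units of the adjunction embed $X\ot Y_-$ and $X_+\ot Y$ in $R(UX\ot UY)$. Define $X*Y$ to be their intersection. The two inclusions of $X*Y$ have the same underlying monomorphism
$$j=j_{X,Y}\colon X*Y\to X\ot Y\quad\text{in }\cB.$$
It is the universal balanced morphism: every balanced $T\to X\ot Y$ is $j\circ g$ for a unique $g\colon T\to X*Y$ in $\cZ$. As a pullback of exact functors, $*$ is left exact in each variable, and it is linear.

\begin{lem}\label{lem:monoidal}
The product $*$ is a monoidal structure with unit $J$. Its associator is the unique morphism compatible with $(j\ot\id)j$ and $(\id\ot j)j$, and its unitors are $\lambda=(\ep\ot\id)j$ and $\rho=(\id\ot\ep)j$.
\end{lem}

\begin{proof}
Consider $f\colon T\to X\ot Y\ot W$. It satisfies the first two lifting conditions if and only if its mate $T\ot(W_-)^\vee\to X\ot Y$ is balanced. This means that $f=(j\ot\id)g$ for some $g\colon T\to(X*Y)\ot W_-$ in $\cZ$. Since $j_+\colon(X*Y)_+\to X_+\ot Y_+$ is a monomorphism in $\cZ$, the third condition then holds if and only if $g$ lifts to $(X*Y)_+\ot W$. So $(j\ot\id)j$ is the universal balanced morphism to $X\ot Y\ot W$. The same holds for $(\id\ot j)j$, and this gives the associator. The pentagon commutes because it does so after embedding in the fourfold tensor product.

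The morphism $\lambda_Y$ lifts, being the composite $J*Y\to J_+\ot Y\to Y$. By \eqref{eq:adj} it determines the monomorphism $J*Y\to J\ot Y_-$, so it is a monomorphism. By (P3), $\Delta=U\Delta_\pm$ is balanced. For $Y=J\ot V_-$, the morphism $\Delta\ot\id_V\colon Y\to J\ot Y$ is then balanced, and it gives a section of $\lambda_Y$. So $\lambda$ is invertible on all objects $R(V)$, and by left exactness on all objects. The same argument with $V_+\ot J$ treats $\rho$. Both sides of the triangle axiom are restrictions of $\id\ot\ep\ot\id$.
\end{proof}

\subsection{Compatibility Morphisms and Coherence}

By \eqref{eq:pm}, the morphism $c_{Y,X'}$ lifts to both
$$\beta_{X',Y_-}^{-1}\colon Y_-\ot X'\to X'\ot Y_-\quad\text{and}\quad\beta_{Y,X'_+}\colon Y\ot X'_+\to X'_+\ot Y.$$
Therefore $(\id\ot c_{Y,X'}\ot\id)(j\ot j)$ is balanced for the pair $(X\ot X',Y\ot Y')$. We define $\zeta$ and $v_2$ by
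\begin{equation}\label{eq:zeta}
j\circ\zeta_{X,Y,X',Y'}=(\id\ot c_{Y,X'}\ot\id)(j\ot j),\qquad j\circ v_2=\id_\I,
\end{equation}
and take for $v_0,v_1$ the algebra structure of $J$.

\begin{lem}
These morphisms form a 2-fold structure, and $i^\pm_X$ is invertible if and only if $X\in\cB_\pm$.
\end{lem}

\begin{proof}
Each axiom in Definition \ref{df:twofold}(a),(b) equates two morphisms whose target is either $J$ or an iterated product. Morphisms to $J$ are determined by their composites with $\ep$. Morphisms to an iterated product are determined by their composites with the monomorphism obtained by applying $j$ at every $*$. By \eqref{eq:eps}, \eqref{eq:zeta} and Lemma \ref{lem:monoidal}, $j$ and $\ep$ turn every structure morphism into the corresponding one of the duoidal category $(\cB,\ot,\ot)$ from (F5). So the axioms follow from those for $\cB$.

For (c), note that $\beta_{X*Y,X'*Y'}$ is the restriction of $\sigma^{X'*Y'}_{X\ot Y}$. We move $Y$ across using the embedding of $X'*Y'$ in $X'_+\ot Y'$, and then move $X$ across using its embedding in $X'\ot Y'_-$. Omitting tensor symbols, this shows that $\beta_{X*Y,X'*Y'}$ is the restriction of
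$$XYX'Y'\xrightarrow{c_{Y,X'}}XX'YY'\xrightarrow{\sigma^{X'}_X\ot\sigma^{Y'}_Y}X'XY'Y\xrightarrow{c_{Y',X}^{-1}}X'Y'XY.$$
Composing with $\zeta$ cancels the last arrow, which proves (c).

The morphism underlying $i^+_X$ is $j_{X,\I}$, which lifts to a monomorphism $X*\I\to X_+$. So $X*\I\in\cB_+$. If $X\in\cB_+$, then $\id\colon X\to X\ot\I$ is balanced, and $i^+_X$ is invertible. The case of $i^-$ is the same.
\end{proof}

\subsection{The Drinfeld Centre}

Now let $\cZ=\ZB$ with $\cB$ braided, and let $J=R(\I)$. Condition (P1) follows from (F4), and (P2) is immediate. The next lemma is a form of Majid's braided cocommutativity \cite{Maj}, and it completes the proof of Theorem \ref{th:construct}.

\begin{lem}
The triple $(J,\cB_+,\cB_-)$ satisfies \textup{(P3)}.
\end{lem}

\begin{proof}
Let $\nu\colon Y\to J\ot Y_-$ be the morphism with $(\ep\ot\id)\nu=\id$, and write $\sigma=\sigma^Y$. We claim that $\nu$ also lifts to $J_+\ot Y$, that is,
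\begin{equation}\label{eq:peiffer}
(\id_J\ot\sigma_B)(c_{B,J}\ot\id_Y)(\id_B\ot\nu)=(\nu\ot\id_B)\sigma_B\qquad(B\in\cB).
\end{equation}
Put $p_A=(\ep\ot\id)\sigma^J_A\colon A\ot J\to A$. By (F4), the mates of the $p_A$ exhibit $UJ$ as an end. So it is enough to check \eqref{eq:peiffer} after tensoring with $A$ on the left and applying $p_A$. Since $\nu$ commutes with the half-braidings of $Y$ and $J\ot Y_-$,
$$(p_A\ot\id_Y)(\id_A\ot\nu)=c_{Y,A}\,\sigma_A.$$
The right side of \eqref{eq:peiffer} therefore becomes $(c_{Y,A}\ot\id_B)\sigma_{A\ot B}$. For the left side, naturality of $c_{B,-}$ gives
$$(p_A\ot\id_B)(\id_A\ot c_{B,J})=c_{B,A}(\id_B\ot p_A)(c_{B,A}^{-1}\ot\id_J).$$
So the left side becomes
\begin{align*}
(\id_A\ot\sigma_B)\,c_{B\ot Y,A}\,(\id_B\ot\sigma_A)(c_{B,A}^{-1}\ot\id_Y)
&=c_{Y\ot B,A}\,\sigma_{B\ot A}\,(c_{B,A}^{-1}\ot\id_Y)\\
&=c_{Y\ot B,A}\,(\id_Y\ot c_{B,A}^{-1})\,\sigma_{A\ot B}\\
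&=(c_{Y,A}\ot\id_B)\,\sigma_{A\ot B}.
\end{align*}
This proves the claim. For $Y=J$ it says that $\Delta_-$ lifts to $J_+\ot J$. Also $(\id\ot\ep)\Delta_-$ is an endomorphism of $J$ in $\ZB$ whose composite with $\ep$ is $\ep$, so it is the identity. Hence $U\Delta_-=U\Delta_+$.
\end{proof}

\begin{lem}\label{lem:vertical}
If $\cB$ is symmetric, then $(\ZB,\ot,*)$ is vertically symmetric. If $*$ admits any braiding, then $\cB$ is symmetric.
\end{lem}

\begin{proof}
For symmetric $\cB$ we have $V_+=V_-$, and $c_{X,Y}$ lifts to $X\ot Y_+\to Y_+\ot X$ and to $X_-\ot Y\to Y\ot X_-$. So it restricts to $X*Y\to Y*X$. The axioms are inherited from $\cB$ through $j$.

If $*$ has a braiding, then $V_+\cong V_+*\I\cong\I*V_+$ lies in $\cB_-$. Thus $c_{A,V}=c_{V,A}^{-1}$ for all $A$ and $V$.
\end{proof}

\section{The Classification of 2-Fold Structures}\label{sec:classify}

Fix an arbitrary 2-fold structure on $\cZ$. Let $\cB_\pm$ be the full subcategory on which $i^\pm$ is invertible, and let $\cB$, $U$, $R$ and $\ep$ be attached to the algebra $J$ as in Section \ref{sec:triples}.

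\begin{thm}\label{th:reconstruct}
The triple $(J,\cB_+,\cB_-)$ is a Peiffer triple, and the given 2-fold structure is isomorphic to the one it determines.
\end{thm}

Theorems \ref{th:construct} and \ref{th:reconstruct} together give Theorem \ref{thB}. We verify (P1), (P2) and (P3) in turn, and then compare the two products.

\subsection{Hopf Modules}

\begin{lem}\label{lem:sub}
The subcategory $\cB_+$ contains $\I$ and is closed under sums, subquotients and tensor products. The morphism $i^+_X$ is the inclusion of the largest subobject of $X$ lying in $\cB_+$. The same holds for $\cB_-$ and $i^-$.
\end{lem}

\begin{proof}
By \eqref{eq:counit}, $v_0\neq0$, so $v_0$ is a monomorphism. Hence $i^+$ exhibits $-*\I$ as a left exact subfunctor of the identity. This gives closure under sums, subobjects and quotients. As $i^+$ is monoidal, $\cB_+$ is closed under tensor products. By \eqref{eq:counit} the monomorphism $i^+_\I$ is invertible, so $\I*\I\cong\I$. Then $(X*\I)*\I\cong X*\I$, and comparing lengths shows that $X*\I\in\cB_+$. It is the largest such subobject by naturality of $i^+$. For $\cB_-$, reverse $*$.
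\end{proof}

\begin{lem}\label{lem:hopf}
For a right $J$-module $M$ there is a natural isomorphism $(M*\I)\ot Y\cong M*Y$. For $Y=J$ it is the composite of $i^+_M\ot\id$ with the action $M\ot J\to M$.
\end{lem}

\begin{proof}
Consider the morphisms
$$(M*X)\ot Y\cong(M*X)\ot(J*Y)\xrightarrow{\zeta}(M\ot J)*(X\ot Y)\to M*(X\ot Y).$$
They make $M*-$ a lax right $\cZ$-module functor, by associativity and unitality of $\zeta$, monoidality of $\lambda$, and the module axioms. By (F1) they are invertible. Take $X=\I$.

For the last statement, write $\id_J=v_1(v_0\ot\id)$ and use naturality of $\zeta$. The morphism for $Y=J$ then factors as $(\id*v_0)\ot\id$, followed by $(\id*v_1)\zeta_{M,J,J,J}$, followed by the action. Since $\rho$ is monoidal, the middle morphism is the identity of $M\ot J$ up to unitors.
\end{proof}

\begin{lem}\label{lem:P1}
The $\cB_\pm$ are tensor subcategories and satisfy \textup{(P1)}. Moreover, $\zeta_{W,\I,X,Y}$ is invertible for $W\in\cB_+$, and $\zeta_{X,Y,\I,W}$ is invertible for $W\in\cB_-$.
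\end{lem}

\begin{proof}
By Lemma \ref{lem:sub}, $U\colon\cB_+\to\cB$ has right adjoint $M\mapsto M*\I$. The counit is invertible by Lemma \ref{lem:hopf}. By a triangle identity, $U$ of the unit is invertible. As $-\ot J$ reflects isomorphisms, the unit is invertible too. So $\cB_+\to\cB$ is a monoidal equivalence.

The monoidal functor $\cZ\to\cB\simeq\cB_+$ is isomorphic to the identity on $\cB_+$, and it preserves duals. So $\cB_+$ is closed under duals. Finally, the morphisms $\zeta_{W,\I,X,Y}$ make $-*Y$ a lax left $\cB_+$-module functor, so they are invertible by (F1). For $\cB_-$, reverse $*$ and use right module functors.
\end{proof}

\begin{rem}
Asking for right exactness in Definition \ref{df:twofold} would give no new examples. Lemma \ref{lem:hopf} uses no exactness. Applied to the module $J^\vee$, it shows that $J^\vee*\I$ has Frobenius--Perron dimension $1$, and so is simple. If $*$ is right exact, then $J^\vee*\I\to\I*\I\to\I$ is an epimorphism, hence invertible. It factors through $v_0^\vee\colon J^\vee\to\I$, so $v_0$ splits. Then $X*Y$ is a natural retract of $(X\ot J)*Y\cong((X\ot J)*\I)\ot Y$, which is exact in $Y$. By symmetry, $*$ is exact in both variables.
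\end{rem}

\subsection{The Eckmann--Hilton Argument}

For $J$-modules $M$ and $N$, the object $M*N$ is a module over the algebra $J*J\cong J$, through $\zeta$ and the two actions. The associator and unitors of $*$ are $J$-linear, by Definition \ref{df:twofold}(b). So $*$ is a monoidal structure on $\cB$, with the same unit as $\ot_J$, and $R$ is strictly monoidal for $*$.

\begin{lem}\label{lem:EH}
The category $\cB$ has a braiding $c$, and $(\cB,*)\cong(\cB,\ot)$ as monoidal categories. There is a natural morphism $j\colon U(X*Y)\to UX\ot UY$ that is compatible with the associators, satisfies $\lambda=(\ep\ot\id)j$ and $\rho=(\id\ot\ep)j$, and satisfies \eqref{eq:zeta}.
\end{lem}

\begin{proof}
By Definition \ref{df:twofold}(c), the left action of $J$ on $M*N$ is the one obtained through $\zeta$ from the left actions on $M$ and $N$. Associativity of $\zeta$ then shows that it descends to a module map
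$$\bar\zeta\colon(M*N)\ot_J(M'*N')\to(M\ot_JM')*(N\ot_JN').$$
The duoidal axioms descend along the epimorphisms from $\ot$ to $\ot_J$. So $\cB$ is duoidal with a common unit, and its unit compatibility morphisms are the canonical isomorphisms.

The morphisms $\bar\zeta_{M,N,\I,N'}$ make $M*-$ a lax $\cB$-module functor, and the morphisms $\bar\zeta_{M,N,M',\I}$ do the same for $-*N$. As $\cB$ is rigid by Lemma \ref{lem:P1}, these are invertible by (F1). The associativity relation
$$\bar\zeta_{M,N,M',N'}\,(\id\ot\bar\zeta_{M',\I,\I,N'})=\bar\zeta_{M\ot M',N,\I,N'}\,(\bar\zeta_{M,N,M',\I}\ot\id)$$
shows that every $\bar\zeta$ is invertible. By (F5) we may identify $*$ with $\ot$ on $\cB$, and $\bar\zeta$ with $\id\ot c\ot\id$.

Let $n_X\colon X\to RUX$ be the unit of the adjunction, and let $j$ be the transpose of $n_X*n_Y$. Then $(U,j,\ep)$ is the oplax monoidal left adjoint of the strictly monoidal functor $R$. This gives the statements on associators and unitors. Both equations in \eqref{eq:zeta} compare module maps out of a free module, so they can be checked on generators. There the first is naturality of $\zeta$ with respect to $n$, and the second follows from \eqref{eq:counit}.
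\end{proof}

\subsection{Recovering the Product}

By Lemma \ref{lem:EH} and \eqref{eq:eps}, the morphisms underlying $i^+_X$ and $i^-_X$ are $j_{X,\I}$ and $j_{\I,X}$. We use them to identify $V_+*\I$ with $V_+$, and $\I*V_-$ with $V_-$.

\begin{lem}\label{lem:P23}
Conditions \textup{(P2)} and \textup{(P3)} hold, $c$ is the braiding transported from $\cB_+$, and $j$ is balanced.
\end{lem}

\begin{proof}
Apply Definition \ref{df:twofold}(c) to the quadruples $(\I,A_-,V_+,\I)$ and $(V_+,\I,\I,A_-)$, and compose with $j$. By \eqref{eq:zeta} we obtain
$$U(\beta_{A_-,V_+})=c_{A,V},\qquad c_{A,V}\circ U(\beta_{V_+,A_-})=\id.$$
This proves (P2). It also identifies $c$, since $U(\beta_{A_+,V_+})=\sigma^{V_+}_A=U(\beta_{A_-,V_+})$.

By Lemma \ref{lem:P1} there is an isomorphism in $\cZ$
$$(X_+\ot J)*Y\cong(X_+*\I)\ot(J*Y)\cong X_+\ot Y.$$
By \eqref{eq:zeta}, its underlying morphism is $(\id\ot\ep\ot\id)j$. Let $n\colon X\to X_+\ot J$ satisfy $(\id\ot\ep)n=\id$. Precomposing with $n*\id_Y$ gives a morphism $X*Y\to X_+\ot Y$ in $\cZ$, whose underlying morphism is $j$ by naturality. In the same way, $Y\to J\ot Y_-$ and $\zeta_{X,J,\I,Y_-}$ give a lift of $j$ to $X\ot Y_-$. So $j$ is balanced.

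Finally, $j\lambda_J^{-1}=j\rho_J^{-1}\colon J\to J\ot J$ is balanced and is a section of both $\ep\ot\id$ and $\id\ot\ep$. It therefore equals both $U\Delta_-$ and $U\Delta_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reconstruct}]
Lemmas \ref{lem:P1} and \ref{lem:P23} give a Peiffer triple. Write $*'$ and $j'$ for the product and embedding it determines. As $j$ is balanced, $j=j'\kappa$ for a natural morphism $\kappa\colon X*Y\to X*'Y$. The formulas in Lemma \ref{lem:EH} are those that define the structure morphisms of $*'$, so $\kappa$ respects all of them.

Compatibility with $\lambda$ shows that $\kappa_{J,Y}$ is invertible, and compatibility with $i^+$ shows that $\kappa_{V_+,\I}$ is. The morphism $\zeta_{V_+,\I,J,Y}$ is invertible for both structures, by Lemma \ref{lem:P1}. Hence $\kappa_{X,Y}$ is invertible for $X=V_+\ot J\cong R(V)$. By left exactness it is invertible for all $X$.
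\end{proof}

\subsection{The Non-Degenerate Case}

\begin{lem}\label{lem:nondeg}
Let $(J,\cB_+,\cB_-)$ be a Peiffer triple in a non-degenerate category $\cZ$. Then $S\colon\cZ\to\ZB$ is a braided equivalence, and it carries this triple to the canonical one.
\end{lem}

\begin{proof}
By \eqref{eq:pm}, $S(V_\pm)=V_\pm$. Let $\cD\subset\ZB$ be the tensor subcategory of subquotients of the objects $SX$. An object $(V,\sigma)\in\cD'$ centralises every $A_-$, which forces $\sigma_A=c_{A,V}$. So it is $S(V_+)$. As $S$ is braided and faithful, $V_+$ lies in $\cZ'$, and is a sum of copies of $\I$. By (F3), $\cD=\cD''=\ZB$. Thus $S$ is surjective.

Let $K$ be the value on $\I$ of the right adjoint of $S$, with counit $e\colon SK\to\I$. As in \eqref{eq:adj}, a morphism $f\colon T\to W\ot K$ is determined by $(\id\ot e)Sf$. By naturality of the braiding in $\ZB$, the double braiding and the identity of $W\ot K$ give the same morphism $\id\ot e$. So $K\in\cZ'$. Since $\Hom(\I,K)=k$, we get $K\cong\I$, and $S$ is an equivalence by (F2). It commutes with the functors to $\cB$, so it carries $J=R(\I)$ to the canonical algebra.
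\end{proof}

Theorem \ref{thA} now follows. Existence is Theorem \ref{th:construct}, and the converse is Theorem \ref{th:reconstruct} with Lemma \ref{lem:nondeg}. The category $\cB$ is unique because it is braided equivalent to $\cB_+$, which is defined by the 2-fold structure. The last assertion is Lemma \ref{lem:vertical}.

\section{The Bilax Structure}\label{sec:bilax}

In this section $\cZ=\ZB$, with its canonical 2-fold structure. We compare it with a dual structure, prove Theorem \ref{thC}, and then specialise to fusion categories.

\subsection{Lax Compatibility Morphisms}

Inverting the braiding and the half-braidings identifies $\cZ(\cB^{\mathrm{op}})$ with $\ZB^{\mathrm{op}}$. Applying Theorem \ref{th:construct} to $\cB^{\mathrm{op}}$ gives a right exact product $\odot$ on $\ZB$, with horizontally braided lax compatibility morphisms. It comes with an epimorphism $q\colon X\ot Y\to X\odot Y$, universal among morphisms that lift from both $X\ot Y_-$ and $X_+\ot Y$, and
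\begin{equation}\label{eq:eta}
\eta\circ q=(q\ot q)(\id\ot c_{Y,X'}^{-1}\ot\id),\qquad u_1\circ q=\id_\I.
\end{equation}
Its unit $L$ represents the functor $\Hom_\cB(\I,U-)$, with universal element $\iota\colon\I\to UL$. The inverse of the left unitor is $q(\iota\ot\id)$, and $u_2\iota=\iota\ot\iota$.

\begin{lem}\label{lem:norm}
If $v_0$ has a retraction, then the morphism $t=q\circ j\colon X*Y\to X\odot Y$ of $\ZB$ is invertible.
\end{lem}

\begin{proof}
Let $\sigma^1$ and $\sigma^2$ be the half-braidings of $X\ot Y_-$ and $X_+\ot Y$ on $W=UX\ot UY$. The two units $W\to UR(W)$ have a common retraction, so their pullback $U(X*Y)$ is their equaliser. By (F4), a morphism $f\colon T\to W$ in $\cB$ factors through $j$ if and only if $\sigma^1_A(\id\ot f)=\sigma^2_A(\id\ot f)$ for all $A$. The inverse of a half-braiding at $A$ is a mate of its value at a dual of $A$. So this condition is equivalent to
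$$\sigma^2_A(\sigma^1_A)^{-1}(f\ot\id)=f\ot\id\quad\text{for all }A.$$
Dually, $g\colon W\to T$ factors through $q$ if and only if $(g\ot\id)\sigma^2_A(\sigma^1_A)^{-1}=g\ot\id$ for all $A$.

Let $X^\dagger$ be $UX$ with the half-braiding $c_{A,X}(\sigma^X_A)^{-1}c_{X,A}^{-1}$. This is the transport of $(\sigma^X)^{-1}$ along the monoidal equivalence $(\id,c^{-1})$ from $\cB$ with reversed tensor product to $\cB$. The half-braiding of $X^\dagger\ot Y$ is
$$\sigma^2_A\,(\sigma^1_A)^{-1}\,c_{W,A}^{-1}.$$
The two conditions therefore say that $f$ lifts to $T_-\to X^\dagger\ot Y$, and that $g$ lifts to $X^\dagger\ot Y\to T_-$. So $j$ is the largest subobject, and $q$ the largest quotient, of $X^\dagger\ot Y$ lying in $\cB_-$.

Let $r$ be a retraction of $v_0$. Then $(v_0r)*\id$ defines a natural idempotent $\pi$ on the objects $Z\cong J*Z$ of $\ZB$. Its image is $\I*Z$, the largest subobject in $\cB_-$. Any $g\colon Z\to T_-$ satisfies $g=\pi g=g\pi$, so this image is also the largest quotient in $\cB_-$. Hence $qj$ is invertible.
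\end{proof}

\subsection{The Splitting Criterion}

\begin{lem}\label{lem:equiv}
Conditions \textup{(i)--(v)} of Theorem \ref{thC} are equivalent. For symmetric $\cB$, the bilax structure in \textup{(v)} is vertically symmetric.
\end{lem}

\begin{proof}
For any lax compatibility morphisms we have $u_1(u_0*\id)=\lambda_\I$. With \eqref{eq:counit} this gives
\begin{equation}\label{eq:scalar}
u_1\circ\big((u_0v_0)*\id_\I\big)\circ v_2=\id_\I.
\end{equation}
So the scalar $u_0v_0$ is non-zero, and (i) implies (ii). Clearly (v) implies (i).

Assume (ii). The isomorphism $t$ respects associators, because on triple products it is the embedding in $X\ot Y\ot W$ followed by the projection. So there is a unique isomorphism $J\cong L$ making $t$ an isomorphism of monoidal structures. We use it to transport the lax compatibility morphisms to $*$. By \eqref{eq:zeta} and \eqref{eq:eta},
$$\eta\, t\,\zeta=\eta\, q\, j\,\zeta=(q\ot q)(j\ot j)=t\ot t,\qquad u_1\,t\,v_2=\id.$$
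After transport these read $\eta\zeta=\id$ and $u_1v_2=\id$. The morphism $v_2$ is invertible, and $u_0v_0=\id$ by \eqref{eq:scalar}. This proves (v). If $\cB$ is symmetric, the symmetries of $*$ and $\odot$ are both induced by $c$, so $t$ identifies them. Lemma \ref{lem:vertical} and its dual give vertical symmetry.

Again assume (ii). By Lemma \ref{lem:EH}, $R$ is a monoidal functor from $(\cB,\ot)$ to $(\ZB,*)$, so every $R(V)$ has both $*$-duals. Every $X$ is a retract of $X\ot J=RUX$. In an idempotent complete category, retracts of objects with duals have duals. So (iv) holds, and (iv) implies (iii).

Assume (iii). The inclusion of $\cB_-$ has the exact right adjoint $\I*-$, so it preserves projectives. By (F2), the injective hull $Q$ of $\I$ in $\cB_-$ is injective in $\ZB$. Extend $\I\to Q$ along $v_0$ to $g\colon J\to Q$. The image of $g$ lies in $\cB_-$. By exactness of $\I*-$, it equals the image of the subobject $\I*J$, which is $v_0\colon\I\to J$. So $g$ gives a retraction of $v_0$, and (ii) holds.
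\end{proof}

\begin{lem}
In characteristic zero, these conditions hold if and only if $\cB$ is a fusion category.
\end{lem}

\begin{proof}
If $\cB$ is fusion, then $\ZB$ is semisimple \cite{ENO}, so (ii) holds.

Conversely, assume (iii), and let $P\to\I$ be the projective cover in $\ZB$. By exactness, the subobjects $P*\I$ and $\I*P$ both surject onto $\I$, so both equal $P$. Hence $P\in\cB_+\cap\cB_-$. That is, $P=V_+$ for an object $V$ of the symmetric category $\cE=\cB'$.

Let $\cZ(\cE;\cB)$ be the category of objects of $\cB$ with a half-braiding against $\cE$. The restriction functor $\ZB\to\cZ(\cE;\cB)$ is dual, with respect to the module category $\cB$, to the embedding $\cE\boxtimes\cB^{\mathrm{rev}}\subset\cB\boxtimes\cB^{\mathrm{rev}}$. Here $\mathrm{rev}$ reverses the tensor product. Duals of embeddings are surjective \cite[\S7.17]{EGNO}. By (F2), $P$ is projective in $\cZ(\cE;\cB)$, and so in its tensor subcategory $\cZ(\cE)$.

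By Deligne's theorem \cite{Del,EG}, $\cE\simeq\Rep(H)$ for a finite-dimensional triangular Hopf algebra $H$ whose $R$-matrix lies in $k[z]\ot k[z]$, where $z$ is group-like and $z^2=1$. The Drinfeld double of $H$ is free over $H^*$, so $P$ is a projective $H^*$-module. On the other hand, $H^*$ acts on $P$ through the $R$-matrix, hence through $k[z]$. So $P$ is a sum of one-dimensional $H^*$-modules.

A Hopf algebra with a one-dimensional projective module is semisimple. Thus $H^*$ is semisimple, and so is $H$ by the Larson--Radford theorem \cite{LR}. Then $P\to\I$ splits, so $\I$ is projective in $\ZB$. Therefore $\ZB$ is semisimple, and so is $\cB\simeq\cB_+$.
\end{proof}

This proves Theorem \ref{thC}. For $\cB=\Rep(G)$ with $G$ a finite group, in any characteristic, $\ZB$ is the category of conjugation-equivariant vector bundles on $G$. The object $J$ is the trivial line bundle, and $\I$ is its summand over the identity. So (ii) holds.

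\subsection{The Fusion Case}

\begin{prop}
Let $\cB$ be a ribbon fusion category in characteristic zero, of global dimension $D$. Then $*$ is the product of \cite{W1,Tham}, and the bilax structure of Lemma \ref{lem:equiv} satisfies $v_1u_2=D\cdot\id_J$.
\end{prop}

\begin{proof}
The product of \cite{W1,Tham} is the image of an idempotent $\Pi$ on $X\ot Y$. This is the sum, over simple objects $A$ with weights $d_A/D$, of an $A$-labelled ring around $X\ot Y$. One arc of the ring crosses by $\sigma^1$ and the other by $\sigma^2$. The idempotent commutes with both half-braidings, and they agree on its image \cite[\S2]{Tham}. On a subobject where they agree it acts by $\sum_A d_A^2/D=1$. So its image is $X*Y$, and $\Pi=jt^{-1}q$.

We have $UJ=\bigoplus_A{}^\vee\! A\ot A$, and $v_1$ is composition in each summand. Let $\iota_0\colon\I\to UJ$ be the inclusion of the summand $A=\I$. Then $v_1(\iota_0\ot\iota_0)=\iota_0$, and $p_A(\id\ot\iota_0)=0$ for simple $A\not\cong\I$. So only the ring labelled $\I$ contributes to
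$$(\ep\ot\id)\,\Pi_{J,J}\,(\iota_0\ot\id)=D^{-1}\id_J.$$
Identify $L$ with $J$, and write $\iota_0=f\iota$ with $f$ an endomorphism of $J$ in $\ZB$. Since $t^{-1}q(\iota\ot\id)=\lambda^{-1}$, the left side is $\lambda(f*\id)\lambda^{-1}=f$. Thus $\iota=D\iota_0$, and $v_1u_2\iota=v_1(\iota\ot\iota)=D\iota$. As $\iota$ is universal, $v_1u_2=D\cdot\id_J$.
\end{proof}

\begin{rem}
Other compatibility morphisms cannot remove the factor $D$ in general. Let $\cB=\Rep(\mathbb Z/2)$ in characteristic zero. Then $J=J_0\oplus J_1$ with $J_g$ simple, $J_g\ot J_h\cong J_{g+h}$, $J_g*J_g\cong J_g$, and $J_g*J_h=0$ for $g\ne h$.

Take any bilax structure with $\eta\zeta=\id$. Let $a_{gh}\colon J_{g+h}\to J_g\ot J_h$ and $b_{gh}\colon J_g\ot J_h\to J_{g+h}$ be the components of $u_2$ and $v_1$. Consider the components of $\eta$ and $\zeta$ between the simple objects $(J_g\ot J_h)*(J_g\ot J_h)$ and $(J_g*J_g)\ot(J_h*J_h)$. The left unit axioms say that $\eta(a_{gh}*\id)$ and $(b_{gh}*\id)\zeta$ are mutually inverse composites of unitors. On simple objects $\eta\zeta=\id$ gives $\zeta\eta=\id$, so $b_{gh}a_{gh}=\id$. Summing over the two pairs $(g,h)$ with a given sum, we find $v_1u_2=2\cdot\id_J$.
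\end{rem}

\begin{thebibliography}{99}
\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Monoidal Functors, Species and Hopf Algebras}, CRM Monograph Series 29, AMS, 2010.
\bibitem{BFSV} C.~Balteanu, Z.~Fiedorowicz, R.~Schw\"anzl and R.~Vogt, Iterated monoidal categories, \emph{Adv. Math.} 176 (2003).
\bibitem{BZBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan, Quantum character varieties and braided module categories, \emph{Selecta Math.} 24 (2018).
\bibitem{BS} R.~Brown and C.~B. Spencer, $G$-groupoids, crossed modules and the fundamental groupoid of a topological group, \emph{Indag. Math.} 38 (1976).
\bibitem{BN} A.~Brugui\`eres and S.~Natale, Exact sequences of tensor categories, \emph{Int. Math. Res. Not.} (2011).
\bibitem{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik, The Witt group of non-degenerate braided fusion categories, \emph{J. Reine Angew. Math.} 677 (2013).
\bibitem{DS} B.~Day and R.~Street, Centres of monoidal categories of functors, \emph{Contemp. Math.} 431 (2007).
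\bibitem{Del} P.~Deligne, Cat\'egories tensorielles, \emph{Mosc. Math. J.} 2 (2002).
\bibitem{DSPS} C.~Douglas, C.~Schommer-Pries and N.~Snyder, The balanced tensor product of module categories, \emph{Kyoto J. Math.} 59 (2019).
\bibitem{EG} P.~Etingof and S.~Gelaki, The classification of finite-dimensional triangular Hopf algebras over an algebraically closed field of characteristic 0, \emph{Mosc. Math. J.} 3 (2003).
\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor Categories}, Mathematical Surveys and Monographs 205, AMS, 2015.
\bibitem{ENO} P.~Etingof, D.~Nikshych and V.~Ostrik, On fusion categories, \emph{Ann. of Math.} 162 (2005).
\bibitem{JS} A.~Joyal and R.~Street, Braided tensor categories, \emph{Adv. Math.} 102 (1993).
\bibitem{LR} R.~G. Larson and D.~E. Radford, Finite dimensional cosemisimple Hopf algebras in characteristic 0 are semisimple, \emph{J. Algebra} 117 (1988).
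\bibitem{Lod} J.-L. Loday, Spaces with finitely many non-trivial homotopy groups, \emph{J. Pure Appl. Algebra} 24 (1982).
\bibitem{Maj} S.~Majid, Braided groups, \emph{J. Pure Appl. Algebra} 86 (1993).
\bibitem{Nik} D.~Nikshych, Classifying braidings on fusion categories, arXiv:1801.06125.
\bibitem{SS} A.~Sciandra and L.~Simons, Braidings, duoidal categories and pre-Cartier structures for bi(co)modules, arXiv:2609.28304.
\bibitem{Shi} K.~Shimizu, Non-degeneracy conditions for braided finite tensor categories, \emph{Adv. Math.} 355 (2019), arXiv:1602.06534.
\bibitem{Tham} Y.~H. Tham, Reduced tensor product on the Drinfeld center, arXiv:2004.09611.
\bibitem{W1} T.~A. Wasserman, The symmetric tensor product on the Drinfeld centre of a symmetric fusion category, arXiv:1710.06461.
\bibitem{W2} T.~A. Wasserman, The Drinfeld centre of a symmetric fusion category is 2-fold monoidal, arXiv:1711.03394.
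\end{thebibliography}

\end{document}
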